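\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\heat}[1]{e^{#1\Delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Global well-posedness and stability of the 3D Navier-Stokes equations with a helical measure as initial vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

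\begin{document}
\maketitle

\begin{abstract}
We prove that the Navier-Stokes equations on $\R^2\times\T$ have a unique global helical solution when the initial vorticity is an arbitrary finite, divergence-free, helically symmetric measure. Uniqueness holds among all helical solutions whose vorticity is bounded in $L^1$ near the initial time. The solution satisfies scale-invariant bounds and is a Lipschitz function of the datum, uniformly in time, with constants that depend only on the total variation. It converges to an Oseen vortex. It is also globally stable under perturbations that are small in $BMO^{-1}(\R^3)$, with no symmetry or periodicity imposed on them.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:NS}
\pa_tu+u\cdot\na u-\Delta u+\na P=0,\qquad \na\cdot u=0,\qquad u|_{t=0}=u_0,
\end{equation}
in $\R^3$. The vorticity $\w=\na\wedge u$ solves
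\begin{equation}\label{eq:vort}
\pa_t\w-\Delta\w=\na\wedge(u\wedge\w)=\w\cdot\na u-u\cdot\na\w,
\end{equation}
and the velocity is recovered from it by the Biot-Savart law $u=K\w:=\na\wedge(-\Delta)^{-1}\w$.

Small data in scale-invariant spaces generate global solutions. This holds for vorticities in the Morrey space of measures with $|\mu|(B_r(x))\lesssim r$ \cite{GM}, and for velocities in $BMO^{-1}$ \cite{KT}. For large data in $BMO^{-1}$, uniqueness can fail \cite{CP}. Vortex filaments are the basic examples of large critical data. Bedrossian, Germain and Harrop-Griffiths \cite{BGH} constructed local solutions for closed filaments of any circulation, and global solutions near the straight filament. These solutions are unique among those that are close to an Oseen vortex near the filament; see also \cite{BG}.

In the plane the theory is complete. Any finite measure is the initial vorticity of a global solution \cite{Cottet,GMO}. Uniqueness among solutions bounded in $L^1$ was proved by Gallay and Wayne \cite{GW} for a Dirac mass (see also \cite{GGL}), and by Gallagher and Gallay \cite{GG} in general. The solution converges to an Oseen vortex \cite{GW} and is a locally Lipschitz function of the datum \cite{BM}. These results rely on the absence of vortex stretching. For axisymmetric flows without swirl, see \cite{GS15} for measures with small atomic part and \cite{FS,GS19} for a vortex ring.

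We consider helical flows, which are invariant under the screw motions about the vertical axis (Definition \ref{def:sym}) and are thus defined on $\R^2\times\T$, with $\T=\R/2\pi\Z$. Here vortex stretching is present, and the vorticity has no maximum principle. Global well-posedness for finite energy goes back to \cite{MTL}. Vila \cite{Vila} proved that helical $H^1$ perturbations of an Oseen vortex decay. Gancedo and Hidalgo-Torn\'e \cite{GH1} obtained a global solution for a single helical filament, unique for short times in a class like that of \cite{BGH}. The closest result to ours is their recent theorem \cite[Theorem 1.1]{GH2}: every helical, divergence-free $\w_0\in L^1$ generates a global smooth solution, which is unique among the helical solutions in $C([0,\infty);L^1)$ such that $t^{1/4}\norm{\w(t)}_{L^{4/3}}$ is locally bounded and tends to $0$ as $t\to0$. That theorem does not cover filaments or sheets, and gives no bound that is uniform in time or on bounded sets of data.

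Our aim is to obtain the whole two-dimensional theory for helical flows. Solutions are understood in the mild sense between positive times (Definition \ref{def:sol}). We write $x=(x_h,x_3)$ and
\[
G(t,x)=\frac{1}{4\pi t}e^{-\frac{|x_h|^2}{4t}},\qquad
V(t,x)=K(Ge_3)=\frac{1-e^{-\frac{|x_h|^2}{4t}}}{2\pi|x_h|}\,e_\theta
\]
for the Oseen vortex. The norm of $L^p(\R^2\times\T)$ is $\norm{\cdot}_p$, and $\norm{\mu}_1$ is the total variation of a measure on $\R^2\times\T$.

\begin{thm}[Global-in-time well-posedness]\label{thm:main}
Let $\mu$ be a helical, divergence-free, $\R^3$-valued measure on $\R^2\times\T$ with $\norm{\mu}_1\le M$.
\begin{enumerate}[(i)]
\item There is a smooth helical solution $\w$ of \eqref{eq:vort} on $(0,\infty)$ with datum $\mu$, and
\[
\sup_{t>0}\,t^{1-\frac1p+\frac k2}\norm{\na^k\w(t)}_p\le C_k(M),\qquad k\ge0,\quad 1\le p\le\infty.
\]
\item Any helical solution $\tilde\w$ on $(0,T]$ with datum $\mu$ and $\liminf_{t\to0}\norm{\tilde\w(t)}_1<\infty$ coincides with $\w$.
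\item If $\tilde\mu$ satisfies the same assumptions as $\mu$ and $\tilde\w$ is its solution, then
\[
\sup_{t>0}\,t^{1-\frac1p}\norm{\w(t)-\tilde\w(t)}_p\le C(M)\norm{\mu-\tilde\mu}_1,\qquad1\le p\le\infty .
\]
If a bounded sequence of data converges to $\mu$ in distributions, the solutions converge to $\w$ locally uniformly in $(0,\infty)\times\R^3$.
\item For $1\le p\le\infty$ and $\alpha=\frac1{2\pi}\mu_3(\R^2\times\T)$,
\[
\lim_{t\to0}t^{1-\frac1p}\norm{\w(t)-\heat{t}\mu}_p=0,\qquad
\lim_{t\to\infty}t^{1-\frac1p}\norm{\w(t)-\alpha G(t)e_3}_p=0 .
\]
\end{enumerate}
\end{thm}

The datum may contain infinitely many filaments, of any signs and sizes, together with sheets and a diffuse part. For $\mu\in L^1$, the first limit in (iv) shows that $\w$ belongs to the class of \cite{GH2}, so their theorem is recovered with a larger uniqueness class. The set of data is the largest possible for an $L^1$ theory: every helical solution that is bounded in $L^1$ has such a measure as its datum (Theorem \ref{thm:local} and Lemma \ref{lem:smooth}). Other values of the pitch reduce to this one by scaling.

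Our second result shows that the symmetry only needs to hold approximately. Let $\E$ be the Koch-Tataru space of continuous fields on $(0,\infty)\times\R^3$ with finite norm
\[
\norm{v}_\E=\sup_{t>0}\sqrt t\,\norm{v(t)}_{L^\infty}+\sup_{x,r}\Big(r^{-3}\int_0^{r^2}\!\!\int_{B_r(x)}|v|^2\,dy\,dt\Big)^{1/2}.
\]

\begin{thm}[Stability without symmetry]\label{thm:stab}
For each $M$ there are $\eps,\rho,C>0$ with the following property. Let $\mu,\w$ be as in Theorem \ref{thm:main} and $u=K\w$. If $v_0$ is divergence free and $\norm{v_0}_{BMO^{-1}(\R^3)}\le\eps$, then \eqref{eq:NS} with $u_0=K\mu+v_0$ has exactly one global mild solution $u+v$ with $\norm{v}_\E\le\rho$. Moreover, $\norm{v}_\E\le C\norm{v_0}_{BMO^{-1}}$.
\end{thm}

For $\mu=0$ this is the theorem of \cite{KT}. For the straight filament, global stability was proved in \cite{BGH}, with a finer description of the solution, for perturbations in a smaller critical space built on the Wiener algebra in $x_3$. Our constants come from compactness arguments and are not explicit. We do not claim uniqueness among non-helical solutions that are far from $u$.

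The proofs start from the observation that the $L^1$ norm of a helical field is a multiple of its critical Morrey norm. It therefore survives magnification, and magnified helical flows converge to flows that do not depend on $x_3$. For the latter, two-dimensional theory gives bounds in terms of the datum alone, and this yields the a priori estimate. Magnifications of a fixed solution near $t=0$ converge to Oseen vortices. This reduces uniqueness to a Liouville theorem for the linearized equation, with no decomposition of the solution. One more compactness argument, over all scales, turns linearized uniqueness into a uniform linear estimate, from which (iii) and Theorem \ref{thm:stab} follow.

Several ingredients are borrowed. The combination of rescaling and Liouville theorems is classical; see \cite{KNSS}. Rescaling was used to detect the Oseen profile in \cite{GS19}, and a related step appears in the recent work \cite{half} on the half-plane. Our Liouville theorem uses the weighted energy identity of \cite{GW}, and the observation of \cite{BGH} that each vertical frequency becomes two-dimensional as $t\to0$. For large times we follow \cite{Vila} in combining the logarithmic energy estimate of Gallay and Maekawa \cite{GaMa} with the decay of the nonzero vertical modes.

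Section \ref{sec:prelim} contains the basic estimates, the compactness lemma and the two-dimensional results that we quote. Section \ref{sec:local} proves existence for short times, and Section \ref{sec:unique} proves uniqueness. In Section \ref{sec:global} we obtain the bounds for all times and prove both theorems. The Appendix contains the planar Liouville theorem.

\subsection{Notation}
\begin{itemize}
\item $D=\R^2\times\T$. Fields and measures on $D$ are identified with their periodic extensions to $\R^3$, and $B_r(x)$ is an open ball of $\R^3$.
\item $\bar f$ is the average of $f$ in $x_3$, and $f_\perp=f-\bar f$.
\item $\LP$ is the Leray projector, and $R_\theta$ is the rotation of angle $\theta$ about $e_3$.
\item $If(x)=\int_{\R^3}|x-y|^{-2}\,d|f|(y)$. The operator $K=\int_0^\infty\na\wedge\heat{s}\,ds$ is the convolution with the Biot-Savart kernel of $\R^3$, so $|Kf|\lesssim If$. By Fubini's theorem, $\int_D|g|\,If=\int_D|f|\,Ig$.
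\item The constants in $\lesssim$ depend only on exponents. If $T=\infty$, then $(0,T]$ means $(0,\infty)$.
\end{itemize}

\section{Preliminary analysis}\label{sec:prelim}

We treat helical flows together with their limits under rescaling.

\begin{defi}\label{def:sym}
For $\kappa\in\{0,1\}$ let $S_\theta x=R_{\kappa\theta}x+\theta e_3$. A vector field or measure $f$ is symmetric if $f\circ S_\theta=R_{\kappa\theta}f$ in distributions for all $\theta\in\R$. We call it helical if $\kappa=1$, and planar if $\kappa=0$.
\end{defi}

Thus a planar field has three components and does not depend on $x_3$. The group $S_\theta$ is generated by $\xi(x)=e_3+\kappa\,e_3\wedge x$, and smooth symmetric fields satisfy
\begin{equation}\label{eq:killing}
\xi\cdot\na f=\kappa\,e_3\wedge f .
\end{equation}
The next lemma applies to symmetric fields and to their derivatives and products. Versions of (b), (d) and the last bound in (c) are in \cite{MTL,GH2}.

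\begin{lemma}\label{lem:basic}
Let $f$ be a tensor-valued function or measure on $D$ such that $|f|$ is invariant under all $S_\theta$.
\begin{enumerate}[(a)]
\item $\norm{f}_1=\pi\sup_{x,r}r^{-1}|f|(B_r(x))$.
\item $\norm{\na^k\heat{t}f}_p\lesssim t^{\frac1p-\frac1q-\frac k2}\norm{f}_q$ for $1\le q\le p\le\infty$. If $\bar f=0$, this holds with an extra factor $e^{-t/2}$.
\item For $1<p<2$ and $\frac1q=\frac1p-\frac12$,
\begin{gather*}
\int_{|x-y|\ge r}\frac{d|f|(y)}{|x-y|^2}\lesssim\frac{\norm{f}_1}{r},\qquad
\norm{If}_\infty^2\lesssim\norm{f}_1\norm{f}_\infty,\\
\int_{B_r(x)}If\lesssim r^2\norm{f}_1,\qquad \norm{If}_q\lesssim\norm{f}_p .
\end{gather*}
\item $\norm{f}_4^2\lesssim\norm{f}_2\norm{\na f}_2$ and $\norm{f}_\infty^3\lesssim\norm{f}_1\norm{\na f}_\infty^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance, a horizontal slab of height $2r$ has mass $r\norm{f}_1/\pi$. This gives one inequality in (a). For the other, apply the same remark to the restriction of $f$ to $\{|x_h|<L\}$, note that $B_r(0)$ contains $\{|x_h|<L,\ x_3^2<r^2-L^2\}$, and let $r\to\infty$ and then $L\to\infty$.

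The horizontal slices of $|f|$ are rotations of each other. Hence (d) follows from the corresponding inequalities in $\R^2$, and (b) follows from Young's inequality in $\R^2$ and Minkowski's inequality in $x_3$. The extra factor appears because the heat kernel of $\T$ at time $t/2$ is within $Ce^{-t/2}$ of its mean in $L^1(\T)$.

The first bound in (c) follows from (a) by summing over dyadic shells. It gives $If\lesssim r\norm{f}_\infty+r^{-1}\norm{f}_1$ for all $r$, which is the second bound. The third follows by splitting $f$ into its parts inside and outside $B_{2r}(x)$. Finally, let $g\ge0$ be invariant, and let $f^*,g^*$ be the symmetric decreasing rearrangements of the slices of $|f|,g$. Riesz's rearrangement inequality and an integration in the vertical variables give
\[
\int_Dg\,If\le2\pi^2\iint_{\R^2\times\R^2}\frac{g^*(x)f^*(y)}{|x-y|}\,dx\,dy .
\]
Since $If$ is invariant, the Hardy-Littlewood-Sobolev inequality gives the last bound.
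\end{proof}

In particular, for symmetric $\w$ and $u=K\w$,
\begin{equation}\label{eq:prod}
\norm{u\wedge\w}_1\le\norm{u}_4\norm{\w}_{4/3}\lesssim\norm{\w}_{4/3}^2 .
\end{equation}

\begin{defi}\label{def:sol}
A solution on $(0,T]$ is a symmetric, divergence-free $\w\in C((0,T];L^1\cap L^{4/3})$ such that, with $u=K\w$,
\begin{equation}\label{eq:mild}
\w(t)=\heat{(t-s)}\w(s)+\int_s^t\na\wedge\heat{(t-\tau)}(u\wedge\w)(\tau)\,d\tau,\qquad0<s<t\le T .
\end{equation}
It has datum $\mu$ if $\w(t)\to\mu$ in distributions as $t\to0$. It is regular if it belongs to $C([0,T];L^1\cap L^\infty)$. We use the Kato-type norms
\[
\norm{\w}_{X^p_T}=\sup_{0<t\le T}t^{1-\frac1p}\norm{\w(t)}_p,\qquad\norm{\w}_{Y_T}=\norm{\w}_{X^1_T}+\norm{\w}_{X^{4/3}_T}.
\]
\end{defi}

Since $\norm{Kf}_\infty\lesssim\norm{f}_1+\norm{f}_\infty$, the contraction principle gives a regular solution for every symmetric, divergence-free, uniformly continuous datum in $L^1\cap L^\infty$. It can be continued as long as its $L^1\cap L^\infty$ norm stays bounded.

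\begin{lemma}\label{lem:smooth}
Let $\w$ be a solution with $\norm{\w}_{Y_T}\le A$. Then $\w$ is smooth, and for $k\ge0$, $j\in\{0,1\}$ and $1\le p\le\infty$,
\begin{equation}\label{eq:smooth}
t^{1-\frac1p+\frac k2+j}\norm{\pa_t^j\na^k\w(t)}_p+t^{\frac{1+k}2}\norm{\na^ku(t)}_\infty\le C_k(A).
\end{equation}
It has a datum $\mu$, which is a symmetric, divergence-free, finite measure. Formula \eqref{eq:mild} holds for $s=0$ with $\w(0)=\mu$, and $u(t)\to K\mu$ in distributions as $t\to0$. For $\varphi\in C_c^\infty(B_r(x))$,
\begin{equation}\label{eq:trace}
|\langle\w(t)-\mu,\varphi\rangle|\le C(A)\,r\big(t\norm{\Delta\varphi}_{L^\infty}+\sqrt t\,\norm{\na\varphi}_{L^\infty}\big).
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:mild} with $s=t/2$. By Lemma \ref{lem:basic}(b), a bound $\norm{u\wedge\w}_q\le Ct^{\frac1q-\frac32}$ implies a bound in $X^p_T$ whenever $0\le\frac1q-\frac1p<\frac12$. By \eqref{eq:prod} we may take $(q,p)=(1,\frac85)$, and so $\norm{u}_8\le Ct^{-3/8}$. We may then take $(q,p)=(\frac43,3)$, and finally $(q,p)=(\frac{24}{11},\infty)$.

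For the derivatives, fix $t_0$ and set $\norm{f}_*=\norm{f}_1+t_0\norm{f}_\infty$. For symmetric $f,g$, Lemma \ref{lem:basic}(c) gives
\[
\norm{\na^l(Kf\wedge g)}_*\le C_l\,t_0^{-1/2}\sum_{i\le l}\norm{\na^if}_*\norm{\na^{l-i}g}_* .
\]
On $(t_0,(1+\delta)t_0]$ consider the norm $\sum_{l\le k}\sup_t(t-t_0)^{l/2}\norm{\na^lf(t)}_*$. Split the integral in \eqref{eq:mild}, with $s=t_0$, at its midpoint. Put the derivatives on the heat kernel in the first half and on the product in the second. The bilinear term then has norm at most $C_k\sqrt\delta$. For $\delta=\delta(A,k)$ small, the contraction principle gives a solution bounded in this norm, which equals $\w$ by uniqueness for $k=0$. Taking $t_0=t/(1+\delta)$ bounds $\na^k\w(t)$. The rest of \eqref{eq:smooth}, and smoothness, follow from Lemma \ref{lem:basic}(c) and \eqref{eq:vort}.

Test \eqref{eq:vort} against $\varphi$, and use $\norm{u\wedge\w}_1\le Ct^{-1/2}$ and Lemma \ref{lem:basic}(a). This shows that $\mu$ exists and proves \eqref{eq:trace}. The remaining claims follow by passing to the limit, using the first bound of Lemma \ref{lem:basic}(c) for the velocity.
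\end{proof}

For any solution and any $s>0$, the lemma applies to $\w(s+\cdot)$ on bounded intervals. Hence all solutions are smooth, and their translates $\w(s+\cdot)$ are regular.

\subsection{Rescaling}
Given $\lambda_n>0$, $x_n\in\R^3$ and $Q_n\in SO(3)$, we rescale vorticities and velocities by
\[
\w^{(n)}(t,y)=\lambda_n^2Q_n^T\w(\lambda_n^2t,x_n+\lambda_nQ_ny),\qquad
u^{(n)}(t,y)=\lambda_nQ_n^Tu(\lambda_n^2t,x_n+\lambda_nQ_ny).
\]
Data are rescaled as vorticities. These maps preserve \eqref{eq:mild}, the Biot-Savart law, and the supremum in Lemma \ref{lem:basic}(a).

\begin{lemma}\label{lem:compact}
Let $\w_n$ be solutions, all with the same $\kappa$, with data $\mu_n$ and $\norm{\w_n}_{Y_{T\lambda_n^2}}\le A$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\lambda_n=1$, $x_n=0$ and $Q_n=\Id$;
\item $\lambda_n/|\xi(x_n)|\to0$ and $Q_ne_3=\xi(x_n)/|\xi(x_n)|$;
\item $\lambda_n\to\infty$ and $Q_n=\Id$.
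\end{enumerate}
Then, along a subsequence, $\w_n^{(n)}\to\w$ and $u_n^{(n)}\to K\w$ locally uniformly in $(0,T]\times\R^3$ with all space derivatives, and $\mu_n^{(n)}\to\nu$ in distributions. The limit $\w\in Y_T$ is a solution with datum $\nu$, and $\norm{\nu}_1\le\liminf\norm{\mu_n}_1$. In cases (b) and (c) it is planar.
\end{lemma}

\begin{proof}
The rescaled fields satisfy \eqref{eq:trace} and \eqref{eq:smooth} for $p=\infty$. They also satisfy \eqref{eq:smooth} for $p=1$ if the $L^1$ norm is written as the supremum in Lemma \ref{lem:basic}(a). The Arzel\`a-Ascoli theorem and weak compactness give limits $\w,\nu$ with the same bounds. The velocities converge because the tails of the Biot-Savart integrals are uniformly small, by Lemma \ref{lem:basic}(c). Formula \eqref{eq:mild} passes to the limit by dominated convergence, and \eqref{eq:trace} identifies the datum.

In case (a) the symmetry is preserved. In case (b), equation \eqref{eq:killing} becomes
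\[
(e_3+b_n\wedge y)\cdot\na\w_n^{(n)}=b_n\wedge\w_n^{(n)},\qquad b_n=\frac{\kappa\lambda_n}{|\xi(x_n)|}Q_n^Te_3\to0,
\]
so $\pa_3\w=0$. In case (c) the vertical period $2\pi/\lambda_n$ tends to $0$, with the same conclusion. Lemma \ref{lem:basic}(a) now applies to the limit and gives the $L^1$ bounds on $\w$, $\pa_t\w$ and $\nu$.
\end{proof}

Since $|\xi|\ge1$, case (b) is available whenever $\lambda_n\to0$. If $t_n\to0$, \emph{magnifying at $(t_n,x_n)$} will mean using case (b) with $\lambda_n=\sqrt{t_n}$ and $T=1$.

\subsection{Planar solutions}
For a planar solution $\w\in Y_T$, the field $u_h$ is the two-dimensional Biot-Savart velocity of $\w_3$, and $\w_h=(\pa_2u_3,-\pa_1u_3)$. Both $\w_3$ and $u_3$ solve
\begin{equation}\label{eq:drift}
\pa_tf+u_h\cdot\na f=\Delta f\qquad\text{in }\R^2 .
\end{equation}
We quote two facts about a solution $\w_3\in C((0,T);L^1\cap L^\infty(\R^2))$ of the two-dimensional vorticity equation such that $\sup_t\norm{\w_3(t)}_{L^1(\R^2)}\le m$.
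\begin{enumerate}[label=(P\arabic*)]
\item (\cite{Osada,CL}; see \cite[Section 2]{GGL}.) The fundamental solution $\Gamma(t,x;s,y)$ of \eqref{eq:drift} has integral $1$ in $x$ and in $y$. It is uniformly H\"older continuous on $\{t-s\ge\delta\}$ for each $\delta>0$, and so extends to $s=0$. It satisfies
\[
0<\Gamma(t,x;s,y)\le\frac{C(m)}{t-s}\,e^{-\frac{|x-y|^2}{8(t-s)}} .
\]
\item (\cite{GW}; see \cite[Theorem 1.1]{GGL}.) If $\w_3(t)\rightharpoonup\alpha\delta_0$ as $t\to0$, then $\w_3=\alpha G$.
\end{enumerate}

The point of the next lemma is that its constant does not depend on $\norm{\w}_{Y_1}$.

\begin{lemma}\label{lem:planar}
For each $M$ there is $C_*(M)$ such that every planar solution $\w\in Y_1$ with datum $\nu$, $\norm{\nu}_1\le M$, satisfies
\[
|u(1,x)|\le C_*(M)\,I\nu(x),\qquad|\w(1,x)|\le C_*(M).
\]
If $\nu=\alpha\,\delta_z(x_h)\,e_3$ with $z\in\R^2$, then $u=\alpha V(t,x_h-z)$.
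\end{lemma}

\begin{proof}
We regard $\nu$ as a measure on $\R^2$. Represent $\w_3$ and $u_3$ by means of $\Gamma$ from time $s$, and let $s\to0$. This is allowed by (P1) and Lemma \ref{lem:smooth}, since the integrals of $|\w(s)|$ and $|u(s)|$ over unit balls are uniformly bounded. We get
\[
\w_3(t,x)=\int_{\R^2}\Gamma(t,x;0,y)\,d\nu_3(y),\qquad u_3(t,x)=\int_{\R^2}\Gamma(t,x;0,y)(K\nu)_3(y)\,dy .
\]
The last claim follows from (P2) and the second formula, since in that case $(K\nu)_3=0$.

In general, the first formula shows that (P1) holds with $m=M$. Thus $|u_h|$ and $|u_3|$ are both bounded by $C(M)\,t^{-1}e^{-|\cdot|^2/8t}*|\cdot|^{-1}*|\nu|$, and so
\[
|u(t,x)|\le C(M)\int_{\R^2}\frac{d|\nu|(y)}{\sqrt t+|x_h-y|}.
\]
Since $I\nu(x)=\pi\int_{\R^2}|x_h-y|^{-1}d|\nu|(y)$, this proves the first bound. It also shows that $\norm{u(t)}_\infty\le L=L(M)$ for $\frac12\le t\le1$. Let $s=1-\delta\ge\frac12$ and $h=\sup_{s<t\le1}\sqrt{t-s}\,\norm{\w(t)}_\infty$, which is finite. Writing $\w(s)=\na\wedge u(s)$ in \eqref{eq:mild} gives $h\lesssim L+L\sqrt\delta\,h$. Choosing $\delta=\delta(M)$ small proves the second bound.
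\end{proof}

\section{Local-in-time existence}\label{sec:local}

We first show that a bound in $L^1$ controls the other Kato norms.

\begin{lemma}\label{lem:L1Linf}
If $\w$ is a regular helical solution with $\norm{\w}_{X^1_T}\le A$ and $T\le1$, then $\norm{\w}_{X^\infty_T}\le C(A)$.
\end{lemma}

\begin{proof}
Otherwise there are such solutions with $L_n=\max_tt\norm{\w_n(t)}_\infty\to\infty$. Let $t_n\le1$ be a point of maximum, and choose $x_n$ with $t_n|\w_n(t_n,x_n)|\ge L_n/2$. Fix $L>2C_*(A)$ and set $\tau_n=Lt_n/L_n$. Then $\tau_n\to0$, and $\tau_n\le t_n/2$ for large $n$. The solutions $\w_n(t_n-\tau_n+\cdot)$ are bounded by $A$ in $X^1_{\tau_n}$ and by $2L$ in $X^\infty_{\tau_n}$, so they are bounded in $Y_{\tau_n}$. Magnifying them at $(\tau_n,x_n)$ gives a planar solution with $\norm{\nu}_1\le A$ and $|\w(1,0)|\ge L/2$. This contradicts Lemma \ref{lem:planar}.
\end{proof}

\begin{prop}[A priori estimate]\label{prop:apriori}
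For each $M$ there are $T_0\in(0,1]$ and $A_0$ such that every regular helical solution on $[0,T]$, with $T\le T_0$ and datum $\norm{\w_0}_1\le M$, satisfies $\norm{\w}_{X^p_T}\le A_0$ for $1\le p\le\infty$.
\end{prop}

\begin{proof}
Let $C_*=C_*(M)$. We claim that for all $A,\eps>0$ there is $T_0\in(0,1]$ such that, if $\norm{\w_0}_1\le M$, $t\le T_0$ and $\norm{\w}_{X^1_t}\le A$, then
\begin{equation}\label{eq:claim}
t|\w(t,x)|\le C_*+1,\qquad|u(t,x)|\le\frac{\eps}{\sqrt t}+C_*I\w_0(x),\qquad x\in\R^3 .
\end{equation}
If not, there are solutions $\w_n$, with data $\mu_n$, that violate the same one of these inequalities at points $(t_n,x_n)$ with $t_n\to0$. They are bounded in $Y_{t_n}$ by Lemma \ref{lem:L1Linf}. Magnify at $(t_n,x_n)$. We have $\sqrt{t_n}\,I\mu_n(x_n)=I\mu_n^{(n)}(0)$, and $I\nu(0)\le\liminf I\mu_n^{(n)}(0)$ by lower semicontinuity. So the planar limit satisfies $|\w(1,0)|\ge C_*+1$ or $|u(1,0)|\ge\eps+C_*I\nu(0)$. As $\norm{\nu}_1\le M$, this contradicts Lemma \ref{lem:planar}, and the claim is proved.

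Under the hypotheses of the claim, \eqref{eq:claim} holds at all times $s\le t$. With Lemma \ref{lem:basic}(c) it gives
\[
\norm{(u\wedge\w)(s)}_1\le\frac{\eps A}{\sqrt s}+C_*\int_D|\w_0|\,I\w(s)\lesssim\frac{\eps A+C_*M\sqrt{A(C_*+1)}}{\sqrt s}.
\]
By \eqref{eq:mild}, there is a universal constant $c$ such that
\[
\norm{\w}_{X^1_t}\le M+c\,\eps A+c\,C_*M\sqrt{A(C_*+1)} .
\]
Take $\eps=1/(4c)$, and then $A=A(M)$ so large that the right-hand side is at most $A/2$. This fixes $T_0$. By continuity in time, $\norm{\w(t)}_1$ cannot reach $A$ on $[0,T]$. The other norms are bounded by \eqref{eq:claim} and interpolation.
\end{proof}

\begin{thm}\label{thm:local}
Every helical, divergence-free measure $\mu$ with $\norm{\mu}_1\le M$ is the datum of a helical solution with $\norm{\w}_{Y_{T_0}}\le2A_0$. Moreover, every helical solution on $(0,T]$, $T<\infty$, with $\liminf_{t\to0}\norm{\w(t)}_1<\infty$ belongs to $Y_T$.
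\end{thm}

\begin{proof}
By Proposition \ref{prop:apriori}, the regular solutions with data $e^{\Delta/n}\mu$ exist on $[0,T_0]$ and are bounded by $A_0$ in every $X^p_{T_0}$. Lemma \ref{lem:compact}(a) and Fatou's lemma give the first statement. For the second, take $s_j\to0$ with $\norm{\w(s_j)}_1$ bounded, apply Proposition \ref{prop:apriori} to $\w(s_j+\cdot)$, and let $j\to\infty$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We study the linearized equation in velocity form, with no symmetry assumption on the unknown. Let $Z_T$ and $W_T$ be the spaces of continuous fields on $(0,T]\times\R^3$ with finite norms
\[
\norm{w}_{Z_T}=\sup_{0<t\le T}\sqrt t\,\norm{w(t)}_{L^\infty},\qquad
\norm{U}_{W_T}=\norm{U}_{Z_T}+\sup_{t,x,r}r^{-2}\int_{B_r(x)}|U(t)| .
\]
Both norms are invariant under the rescaling of velocities. Define
\[
\B(U,w)(t)=-\int_0^t\heat{(t-s)}\LP\na\cdot(U\otimes w+w\otimes U)(s)\,ds .
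\]
As usual, $\heat{t}\LP\na$ is the convolution with a kernel bounded by $C(\sqrt t+|x|)^{-4}$; see \cite{KT}. A mild solution of \eqref{eq:NS} is a solution of $u=\heat{t}u_0+\frac12\B(u,u)$.

\begin{lemma}\label{lem:B}
Let $U\in W_T$ and $w,f\in Z_T$.
\begin{enumerate}[(a)]
\item $\norm{\B(U,w)}_{Z_T}\lesssim\norm{U}_{W_T}\norm{w}_{Z_T}$.
\item Let $U_n$ and $w_n$ be bounded in $W_T$ and $Z_T$. If $U_n\to U$ and $w_n-\B(U_n,w_n)\to f$ pointwise, then a subsequence of $w_n$ converges pointwise to some $w_*\in Z_T$ with $w_*=f+\B(U,w_*)$.
\item If $T<\infty$, $\delta>0$ and $f=0$ for $t\le\delta$, then $w=f+\B(U,w)$ has exactly one solution in $Z_T$ that vanishes for $t\le\delta$.
\item Suppose that $w=f+\B(U,w)$, that $f$ solves the heat equation, and that $|\na^lU|\le At^{-(1+l)/2}$ for $l\le k$. Then $|\na^kw|\le C_k(A)\,t^{-(1+k)/2}\norm{w}_{Z_T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
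Using each of the two parts of the norm of $W_T$,
\[
\int_{\R^3}\frac{|U(s,y)|\,dy}{(\sqrt{t-s}+|x-y|)^4}\lesssim\norm{U}_{W_T}\min\Big\{\frac1{t-s},\frac1{\sqrt{s(t-s)}}\Big\}\lesssim\frac{\norm{U}_{W_T}}{\sqrt{t(t-s)}} .
\]
So the integrand of $\B$ is bounded by $C\norm{U}_{W_T}\norm{w}_{Z_T}(ts(t-s))^{-1/2}$, which gives (a).

For $t>t_0>0$, $\B(U,w)(t)$ is the sum of $\heat{(t-t_0)}\B(U,w)(t_0)$ and the integral over $(t_0,t)$. That integral is the space-time convolution of a bounded function with a kernel that is integrable on bounded time intervals. Hence the functions $\B(U_n,w_n)$ in (b) are locally equicontinuous, and a subsequence converges. We pass to the limit by dominated convergence, first in $y$ and then in $s$.

In (c) we have a linear Volterra equation on $[\delta,T]$ whose kernel has norm at most $C(t-s)^{-1/2}$ on $L^\infty$. For (d), restart the equation at $t_0=t/(1+\delta)$ and repeat the contraction argument of Lemma \ref{lem:smooth} with $L^\infty$ in place of $\norm{\cdot}_*$.
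\end{proof}

Let $\w\in Y_T$ be a solution with datum $\mu$. By Lemmas \ref{lem:basic}(c) and \ref{lem:smooth}, $\norm{u}_{W_T}$ is bounded in terms of $\norm{\w}_{Y_T}$. Applying $K$ to \eqref{eq:vort} gives
\begin{equation}\label{eq:ueq}
\pa_tu=\Delta u-\LP(u\cdot\na u),
\end{equation}
where each term is in $L^2(D)$. Write Duhamel's formula from time $s$ and let $s\to0$. By Lemma \ref{lem:smooth} and the bound on the integrand of $\B$, we obtain
\begin{equation}\label{eq:umild}
u=\heat{t}K\mu+\tfrac12\B(u,u).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $\w,\tilde\w\in Y_T$ be solutions, both helical or both planar, with the same datum $\mu$. Magnify them at points $(t_n,x_n)$ with $t_n\to0$. Along a subsequence, $u^{(n)}$ and $\tilde u^{(n)}$ converge to the same Oseen vortex $\alpha V(t,y_h-z)$, where $\alpha\in\R$ may be zero.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:planar}, it suffices to show that $\nu=\lim\mu^{(n)}$ has the form $\alpha\,\delta_z(y_h)\,e_3$. Replacing $(x_n,Q_n)$ by $(S_\theta x_n,R_{\kappa\theta}Q_n)$ does not change $\mu^{(n)}$, so we may assume $(x_n)_3=0$. After extraction, either $x_n\to x_*$ or $|x_n|\to\infty$. Let $\mathcal O$ be the orbit of $x_*$ in the first case, and the empty set in the second. Write $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to $\mathcal O$.

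Fix $r$ and consider the invariant tubes $\mathcal T_n=\bigcup_\theta S_\theta B_{r\lambda_n}(x_n)$. They lie in shrinking neighborhoods of $\mathcal O$, or leave every compact subset of $D$. Since $\mu''$ is finite and does not charge $\mathcal O$, Lemma \ref{lem:basic}(a) gives
\[
|(\mu'')^{(n)}|(B_r(0))=\lambda_n^{-1}|\mu''|(B_{r\lambda_n}(x_n))\le r\,\norm{\mathbf 1_{\mathcal T_n}\mu''}_1\to0 .
\]
Thus $\nu=\lim(\mu')^{(n)}$. An orbit is a helix or a line, so a subsequence of its magnifications either escapes to infinity or converges to one straight line. Therefore $\nu$ is supported on a line. Being planar, it equals $c\,\delta_z(y_h)$ for some $c\in\R^3$, and $\na\cdot\nu=0$ forces $c_h=0$.
\end{proof}

\begin{prop}[Linearized uniqueness]\label{prop:linuniq}
Let $\w,\tilde\w$ be as in Lemma \ref{lem:tangent} and $U=\frac12(u+\tilde u)$. If $w\in Z_T$ and $w=\B(U,w)$, then $w=0$.
\end{prop}

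\begin{proof}
Suppose that $w\ne0$. By Lemma \ref{lem:B}(c), $m_n=\norm{w}_{Z_{1/n}}$ is positive for all large $n$. Choose $t_n\le1/n$ and $x_n$ with $\sqrt{t_n}\,|w(t_n,x_n)|\ge m_n/2$, and magnify at $(t_n,x_n)$. The fields $w_n=w^{(n)}/m_n$ satisfy
\[
w_n=\B(U^{(n)},w_n),\qquad\norm{w_n}_{Z_1}\le1,\qquad|w_n(1,0)|\ge\tfrac12 .
\]
By Lemmas \ref{lem:tangent} and \ref{lem:B}(b), after a translation we obtain a nonzero $w_*\in Z_1$ with $w_*=\B(\alpha V,w_*)$.

This equation commutes with vertical translations. Convolve $w_*$ in $x_3$ with a Schwartz approximation of the identity whose Fourier transform is supported in $[-\Lambda,\Lambda]$. For $\Lambda$ large this gives a nonzero solution $w'\in Z_1$ of the same equation. By Bernstein's inequality,
\[
\norm{\pa_3w'(t)}_{L^\infty}\lesssim\Lambda\norm{w'(t)}_{L^\infty}.
\]
Now repeat the first paragraph for $w'$ and the planar solution $\alpha Ge_3$, with $Q_n=\Id$. The new fields $w_n$ satisfy $\norm{\pa_3w_n}_{Z_1}\lesssim\Lambda\sqrt{t_n}\to0$. Their limit is a nonzero solution in $Z_1$ of the equation linearized at an Oseen vortex, and it does not depend on $x_3$. This contradicts Lemma \ref{lem:liouville}.
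\end{proof}

\begin{thm}\label{thm:unique}
Two helical solutions in $Y_T$ with the same datum $\mu$ coincide. Such a solution satisfies $\norm{\w(t)-\heat{t}\mu}_1\to0$ as $t\to0$.
\end{thm}

\begin{proof}
By \eqref{eq:umild}, $w=u-\tilde u$ solves $w=\B(U,w)$. So $w=0$ by Proposition \ref{prop:linuniq}.

Let $N=\w\cdot\na u-u\cdot\na\w$. This expression vanishes for Oseen vortices, so Lemma \ref{lem:tangent} implies that $t^2\norm{N(t)}_\infty\to0$ as $t\to0$. By H\"older's inequality, Lemma \ref{lem:basic}(c) and \eqref{eq:smooth},
\[
\norm{N}_{4/5}\lesssim\norm{\w}_1\norm{\na u}_4+\norm{u}_4\norm{\na\w}_1\le Ct^{-3/4}.
\]
Hence $\norm{N}_1\le\norm{N}_{4/5}^{4/5}\norm{N}_\infty^{1/5}=o(1/t)$. For $0<\delta<\frac12$, \eqref{eq:mild} and \eqref{eq:prod} give
\[
\norm{\w(t)-\heat{t}\mu}_1\le C\int_0^{\delta t}\frac{ds}{\sqrt{s(t-s)}}+\int_{\delta t}^t\norm{N(s)}_1\,ds\le C\sqrt\delta+o(1)\log\frac1\delta .
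\]
Let $t\to0$ and then $\delta\to0$.
\end{proof}

\section{Global-in-time well-posedness}\label{sec:global}

In this section all data are helical and divergence free, with total variation at most $M$. The letter $C$ denotes constants that depend only on $M$.

\begin{prop}\label{prop:global}
The solution of Theorem \ref{thm:local} extends to $(0,\infty)$, and
\[
\norm{\w}_{Y_\infty}\le C,\qquad\norm{\w(t)-\heat{t}\mu}_1\le C(1+t)^{-1/2}.
\]
\end{prop}

\begin{proof}
Continue the solution from time $T_0$ to a maximal interval $(0,T^*)$. Set $E(t)=\norm{\w(t)}_2^2=\norm{\na u(t)}_2^2$.

\emph{Step 1: energy.} For $\sigma\ge1$ let $U=\heat{\sigma}u(T_0)$, which does not depend on time, and let $v=u-U$. By Lemma \ref{lem:basic},
\[
\norm{U}_\infty^2+\norm{U}_4^4+\norm{\na U}_2^2+\norm{\na U}_\infty\le C/\sigma .
\]
Since $(1-e^{-\sigma|k|^2})^2|k|^{-2}\le2\int_0^\sigma e^{-2s|k|^2}ds$, Plancherel's theorem gives
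\[
\norm{v(T_0)}_2^2\le2\int_0^\sigma\norm{\heat{s}\w(T_0)}_2^2\,ds\le C\log(1+\sigma).
\]
Multiply \eqref{eq:ueq} by $v$ and use $\int_D(u\cdot\na v)\cdot v=0$. This yields
\[
\frac{d}{dt}\norm{v}_2^2+E\le\norm{\na U}_2^2+2\norm{\na U}_\infty\norm{v}_2^2+2\norm{U}_\infty\norm{\na U}_2\norm{v}_2\le\frac C\sigma\big(1+\norm{v}_2^2\big).
\]
Given $t\in[T_0,T^*)$, choose $\sigma=1+t$ and apply Gronwall's lemma on $[T_0,t]$. We get $\norm{v(t)}_2^2\le C\log(2+t)$ and, using Lemma \ref{lem:basic}(d) for the second bound,
\begin{equation}\label{eq:log}
\int_{T_0}^tE\,ds\le C\log(2+t),\qquad\norm{u(t)}_4^4\le C\log(2+t)\Big(E(t)+\frac1{1+t}\Big).
\end{equation}

\emph{Step 2: enstrophy.} The averages $\bar u,\bar\w$ are smooth, divergence free and equivariant under rotations. So each has the form $a(r)e_\theta+b(r)e_3$, with $r=|x_h|$. Consequently $\bar\w\cdot\na\bar u$ and $\bar u\wedge\bar\w$ have the form $c(r)e_r$, and
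\begin{equation}\label{eq:radial}
(\bar\w\cdot\na\bar u)\cdot\bar\w=0,\qquad\na\wedge(\bar u\wedge\bar\w)=0 .
\end{equation}
In $\int_D(\w\cdot\na u)\cdot\w$, split each factor as $f=\bar f+f_\perp$. Only the terms with at least two factors of zero mean survive. We estimate two such factors in $L^4$ by Lemma \ref{lem:basic}(d), and find
\begin{equation}\label{eq:enst}
\tfrac12E'+\norm{\na\w}_2^2\le c\sqrt E\,\norm{\w_\perp}_2\norm{\na\w}_2
\end{equation}
with $c$ universal. In particular $E'\lesssim E^2$. By \eqref{eq:log} and Gronwall's lemma, $E(t)+\norm{u(t)}_4\le C(2+t)^C$. Next, \eqref{eq:mild} gives
\[
\norm{\w(t)}_p\le C+C\int_{T_0}^t(t-s)^{\frac1p-\frac32}\norm{u}_4\norm{\w}_{4/3}\,ds,\qquad p=\tfrac43,\,1 .
\]
The singular Gronwall lemma shows that $\norm{\w}_{Y_t}\le C(M,T)$ for $t<\min\{T,T^*\}$ and any finite $T$. By Lemma \ref{lem:smooth}, the solution can be continued, and $T^*=\infty$.

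By \eqref{eq:log}, we have $c\sqrt E\le\frac12$ at some time in $[T_0,T_1]$, where $T_1=T_1(M)$. From that time on $E$ is nonincreasing, by \eqref{eq:enst} and Poincar\'e's inequality $\norm{\w_\perp}_2\le\norm{\na\w}_2$. So $E(t)\le Ct^{-1}\log(2+t)$ for $t\ge2T_1$. Using \eqref{eq:log} again, for each $\delta>0$ there is $T_2=T_2(M,\delta)$ such that
\[
\norm{u(t)}_4+\norm{\w(t)}_2\le\delta,\qquad t\ge T_2 .
\]

\emph{Step 3: decay of the nonlinear term.} By \eqref{eq:radial}, we may replace $u\wedge\w$ in \eqref{eq:mild} by
\[
F=u\wedge\w-\bar u\wedge\bar\w=u\wedge\w_\perp+u_\perp\wedge\bar\w .
\]
Lemma \ref{lem:basic}(b) gives $\norm{u_\perp}_2\lesssim\int_0^\infty s^{-3/4}e^{-s/2}ds\,\norm{\w_\perp}_{4/3}$. Hence $\norm{F}_1\lesssim\delta\norm{\w_\perp}_{4/3}$ for $t\ge T_2$, and
\[
\norm{\w_\perp(t)}_{4/3}\lesssim e^{-\frac{t-T_2}2}\norm{\w(T_2)}_{4/3}+\delta\int_{T_2}^t(t-s)^{-\frac34}e^{-\frac{t-s}2}\norm{\w_\perp(s)}_{4/3}\,ds .
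\]
For a small universal $\delta$, this implies $\norm{\w_\perp(t)}_{4/3}\le Ce^{-t/4}$ for $t\ge T_2$. Using \eqref{eq:prod} on $(0,T_2]$, we conclude that $\norm{F(t)}_1\le Ct^{-1/2}e^{-t/8}$ for all $t>0$. Therefore
\[
\norm{\w(t)-\heat{t}\mu}_p\le C\int_0^t(t-s)^{\frac1p-\frac32}s^{-\frac12}e^{-\frac s8}\,ds,\qquad p=1,\,\tfrac43,
\]
which gives both estimates.
\end{proof}

Since this bound holds for all times, we can now rescale at any scale.

\begin{prop}[Uniform linear estimate]\label{prop:linear}
There is $\eps_0=\eps_0(M)>0$ with the following property. Let $\w,\tilde\w$ be the global solutions with data $\mu,\tilde\mu$, where $\norm{\mu-\tilde\mu}_1\le\eps_0$, and let $U=\frac12(u+\tilde u)$. Then
\[
\norm{w}_{Z_T}\le C\norm{w-\B(U,w)}_{Z_T}\qquad\text{for all }T\in(0,\infty]\text{ and }w\in Z_T .
\]
\end{prop}

\begin{proof}
Otherwise there are sequences with
\[
\norm{\mu_n-\tilde\mu_n}_1\to0,\qquad\norm{w_n}_{Z_{T_n}}=1,\qquad\norm{w_n-\B(U_n,w_n)}_{Z_{T_n}}\to0 .
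\]
Choose $t_n\le T_n$ and $x_n$ with $\sqrt{t_n}\,|w_n(t_n,x_n)|\ge\frac12$, and set $\lambda_n=\sqrt{t_n}$. Transforming $w_n$ by a screw motion, which leaves $U_n$ unchanged, we may assume $(x_n)_3=0$. Then $|\xi(x_n)|^2=1+|x_n|^2$. After extraction, one of three cases occurs:
\[
\lambda_n/|\xi(x_n)|\to0;\qquad\lambda_n\to\infty;\qquad\lambda_n\to\lambda\in(0,\infty)\ \text{ and }\ x_n\to x_* .
\]
In the first two cases, Lemma \ref{lem:compact}(b) or (c) shows that $U_n^{(n)}$ converges to the mean $U$ of the velocities of two planar solutions in $Y_1$. In the third, Lemma \ref{lem:compact}(a) shows that $U_n$ converges to the mean $U$ of the velocities of two helical solutions in $Y_\infty$. With $Q_n=\Id$, we then have $U_n^{(n)}\to\lambda U(\lambda^2t,x_*+\lambda y)$. In each case the two limit solutions have the same datum, by Lemma \ref{lem:basic}(a) applied to $\mu_n-\tilde\mu_n$.

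By Lemma \ref{lem:B}(b), a subsequence of $w_n^{(n)}$ converges on $(0,1]\times\R^3$ to a field of size at least $\frac12$ at $(1,0)$. Undoing the fixed rescaling in the third case, we obtain a nonzero solution of $w=\B(U,w)$. This contradicts Proposition \ref{prop:linuniq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) follows from Proposition \ref{prop:global} and Lemma \ref{lem:smooth}. Part (ii) follows from Theorems \ref{thm:local} and \ref{thm:unique}. The weak continuity in (iii) follows from Lemma \ref{lem:compact}(a) and uniqueness.

For the Lipschitz bound, let $d=\norm{\mu-\tilde\mu}_1$. By subdividing the segment from $\mu$ to $\tilde\mu$, we may assume $d\le\eps_0$. Let $\zeta=\w-\tilde\w$ and $w=K\zeta$. By \eqref{eq:umild},
\[
w=\heat{t}K(\mu-\tilde\mu)+\B(U,w),
\]
and the first term has norm $\lesssim d$ in $Z_\infty$ by Lemma \ref{lem:basic}. Proposition \ref{prop:linear} and Lemma \ref{lem:B}(d) give $\norm{\zeta}_{X^\infty_\infty}\le Cd$. The difference of the nonlinear terms is $u\wedge\zeta+w\wedge\tilde\w$, and
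\[
\norm{u\wedge\zeta+w\wedge\tilde\w}_1\lesssim\int_D|\zeta|\,I\w+\int_D|\tilde\w|\,I\zeta=\int_D(|\w|+|\tilde\w|)\,I\zeta\le C\norm{\zeta}_1^{1/2}\norm{\zeta}_\infty^{1/2}.
\]
By \eqref{eq:mild}, $\norm{\zeta}_{X^1_\infty}\le d+C(d\,\norm{\zeta}_{X^1_\infty})^{1/2}$. So $\norm{\zeta}_{X^1_\infty}\le Cd$, and (iii) follows by interpolation.

In (iv) it suffices to take $p=1$, by (i), the second inequality of Lemma \ref{lem:basic}(d) and interpolation. The first limit is in Theorem \ref{thm:unique}. For the second, Proposition \ref{prop:global} allows us to replace $\w(t)$ by $\heat{t}\mu$. The part $\heat{t}\mu_\perp$ decays exponentially. The vector $\mu(D)$ is invariant under all $R_\theta$, so it equals $2\pi\alpha e_3$. Hence $\norm{\heat{t}\bar\mu-\alpha G(t)e_3}_1\to0$ by the usual asymptotics of the heat equation in $\R^2$. \qed

\subsection{Proof of Theorem \ref{thm:stab}}
We use two estimates of Koch and Tataru \cite{KT}: $\norm{\heat{t}v_0}_\E\lesssim\norm{v_0}_{BMO^{-1}}$, and
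\[
\Big\|\int_0^t\heat{(t-s)}\LP\na\cdot F\,ds\Big\|_\E\lesssim\sup_{t>0}t\norm{F(t)}_{L^\infty}+\sup_{x,r}r^{-3}\int_0^{r^2}\!\!\int_{B_r(x)}|F|\,dy\,dt .
\]
The second one implies
\begin{equation}\label{eq:KT}
\norm{\B(v,w)}_\E\lesssim\norm{v}_\E\norm{w}_\E,\qquad\norm{\B(u,w)}_\E\lesssim\norm{u}_{W_\infty}\norm{w}_{Z_\infty}.
\end{equation}

Let $\mathcal L=\Id-\B(u,\cdot)$. By Proposition \ref{prop:linear} with $\tilde\mu=\mu$, it is bounded below on $Z_\infty$. It is also onto. Indeed, given $f\in Z_\infty$, let $f_n=\chi(nt)f$, where $0\le\chi\le1$ is continuous, vanishes near $0$ and equals $1$ on $[1,\infty)$. Lemma \ref{lem:B}(c) gives $w_n$ with $\mathcal Lw_n=f_n$ on every bounded time interval. Proposition \ref{prop:linear} gives $\norm{w_n}_{Z_\infty}\le C\norm{f}_{Z_\infty}$, and Lemma \ref{lem:B}(b) provides a limit with $\mathcal Lw=f$. If moreover $f\in\E$, then $w=f+\B(u,w)$ and \eqref{eq:KT} show that $\norm{\mathcal L^{-1}f}_\E\le C\norm{f}_\E$.

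By \eqref{eq:umild}, for $v\in\E$ the field $u+v$ is a mild solution with initial velocity $K\mu+v_0$ if and only if
\[
v=\mathcal L^{-1}\heat{t}v_0+\tfrac12\mathcal L^{-1}\B(v,v).
\]
Fix $C$ such that the first term has norm at most $C\norm{v_0}_{BMO^{-1}}$ in $\E$, and the bilinear map $\frac12\mathcal L^{-1}\B$ has norm at most $C$. Take $\rho=1/(4C)$ and $\eps=\rho/(2C)$. Then the right-hand side is a contraction of the closed ball of radius $\rho$, and its fixed point satisfies $\norm{v}_\E\le2C\norm{v_0}_{BMO^{-1}}$. \qed

\appendix
\section{A Liouville theorem at the Oseen vortex}

The energy identity of \cite{GW} requires Gaussian decay of the vorticity. We show that each angular mode has this decay automatically.

\begin{lemma}\label{lem:liouville}
Let $\alpha\in\R$. If $w\in Z_1$ does not depend on $x_3$ and $w=\B(\alpha V,w)$, then $w=0$.
\end{lemma}

\begin{proof}
In this proof $x\in\R^2$, $r=|x|$, the norms $\norm{\cdot}_p$ are taken in $\R^2$, and $C$ may depend on $\alpha$ and $w$. The field $w$ is divergence free, and $|\na^kw|\le C_kt^{-(1+k)/2}$ by Lemma \ref{lem:B}(d). On planar fields, $\LP$ acts as the Leray projector of $\R^2$ on the horizontal components and as the identity on the third. So, with $\eta=\operatorname{curl}w_h$ and $L=\pa_t+\alpha V\cdot\na-\Delta$,
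\begin{equation}\label{eq:eta}
Lw_3=0,\qquad L\eta=-\alpha\,w_h\cdot\na G .
\end{equation}
Setting $H=V\eta+Gw_h$, we have
\begin{equation}\label{eq:etamild}
\eta(t)=\operatorname{curl}\heat{(t-s)}w_h(s)-\alpha\int_s^t\na\cdot\heat{(t-\tau)}H(\tau)\,d\tau .
\end{equation}

\emph{Step 1: integrability.} We claim that
\begin{equation}\label{eq:boot}
\norm{w(t)}_p+\sqrt t\,\norm{\eta(t)}_p\le Ct^{\frac1p-\frac12},\qquad p=\infty,\,4,\,2,\,\tfrac43,\,1 .
\end{equation}
This is known for $p=\infty$. Assume it for $q$, and let $\frac1p=\frac1q+\frac14$. Since $\norm{V}_4\le Ct^{-1/4}$, the equation $w=\B(\alpha V,w)$ gives
\[
\norm{w(t)}_p\le C\int_0^t(t-s)^{-\frac12}s^{\frac1p-1}\,ds\le Ct^{\frac1p-\frac12}.
\]
Since $\norm{G}_4\le Ct^{-3/4}$, we also have $\norm{H}_p\le Ct^{\frac1p-\frac32}$. Then \eqref{eq:etamild} with $s=t/2$ gives the bound on $\eta$, and \eqref{eq:boot} follows.

In particular $\norm{w(s)}_1\to0$ as $s\to0$. The $L^1$ norm of $w_3$ is nonincreasing, so $w_3=0$. Moreover, we may take $s=0$ in \eqref{eq:etamild}, where the first term then disappears. As $r|V|$ is bounded, we have $\norm{rH}_1\le C$. Therefore
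\begin{equation}\label{eq:moment}
\norm{r\eta(t)}_1\le C\int_0^t\big((t-s)^{-\frac12}\norm{rH(s)}_1+\norm{H(s)}_1\big)\,ds\le C\sqrt t .
\end{equation}

\emph{Step 2: Gaussian decay of each mode.} Since $w_h\in L^4$, it is the Biot-Savart velocity of $\eta$. Fix $m\in\Z$. Let $\eta_m=f(t,r)e^{im\theta}$ be the $m$-th angular mode of $\eta$, and let $b$ be its velocity. These are weighted averages of rotations of $\eta$ and $w_h$, so they satisfy the second equation in \eqref{eq:eta} and the bounds \eqref{eq:boot} and \eqref{eq:moment}. For $m=0$ both transport terms vanish, and $\eta_0(t)=\operatorname{curl}\heat{(t-s)}b(s)$. Letting $s\to0$ gives $\eta_0=0$.

Let $m\ne0$. Regard $h=f/r$ as a radial function on $\R^4$. It is bounded for $t$ away from $0$, because $f(t,0)=0$ and $\na\eta$ is bounded there. For $r>0$,
\[
\pa_th-\Delta_{\R^4}h=-\Big(\frac{m^2-1}{r^2}+im\alpha\frac{|V|}r\Big)h-\frac\alpha r\,e^{-im\theta}\,b\cdot\na G .
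\]
The bracket has nonnegative real part. Since $|b|\le Ct^{-1/2}$ and $\na G=-xG/(2t)$, the last term is bounded by $Ct^{-1/2}\tilde G$, where $\tilde G=G/(4\pi t)$ is the heat kernel of $\R^4$. By Kato's inequality,
\[
(\pa_t-\Delta_{\R^4})|h|\le Ct^{-1/2}\tilde G
\]
in distributions away from the origin. The inequality extends across the origin: $h$ is bounded, so a cutoff at radius $\delta$ produces an error $O(\delta^2)$. By comparison and the semigroup property,
\[
|h(t)|\le e^{(t-s)\Delta_{\R^4}}|h(s)|+C\sqrt t\,\tilde G(t),\qquad0<s<t .
\]
By \eqref{eq:moment}, $\norm{h(s)}_{L^1(\R^4)}\le C\norm{r\eta_m(s)}_1\to0$ as $s\to0$. Hence
\begin{equation}\label{eq:gauss}
|\eta_m|\le C\,r\,t^{-1/2}\,G .
\end{equation}

\emph{Step 3: weighted energy.} Let $\phi=\eta_m/G$ and $J(t)=\int_{\R^2}G|\phi|^2$. By \eqref{eq:gauss}, $J$ is bounded on $(0,1]$. Since $LG=0$, a direct computation gives
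\[
L(G|\phi|^2)=-2G|\na\phi|^2+\frac\alpha t\operatorname{Re}\big(\eta_m^*\,x\cdot b\big),
\]
where $*$ denotes complex conjugation. The last term has integral zero. Indeed,
\[
\int_{\R^2}\eta_m^*\,x\cdot b\,dx=\frac1{2\pi}\iint\frac{x\cdot(x-y)^\perp}{|x-y|^2}\,\eta_m^*(x)\eta_m(y)\,dx\,dy
\]
is purely imaginary, because the kernel is real and antisymmetric. We integrate the identity against radial cutoffs, for which the transport term vanishes, and remove the cutoffs using \eqref{eq:gauss}. This gives $J'=-2\int G|\na\phi|^2$. Since $\int G\phi=0$, the Gaussian Poincar\'e inequality reads $J\le2t\int G|\na\phi|^2$. So $tJ(t)$ is nonincreasing. It tends to $0$ as $t\to0$, and therefore $J=0$.

All the modes of $\eta$ vanish, and hence $w_h=0$.
\end{proof}

\end{document}
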